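\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\MAJ}{MAJ}
\DeclareMathOperator*{\Exp}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\degthr}{\deg_{\pm}}
\newcommand{\zoon}{\{0,1\}^n}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\Zc}{\mathcal{Z}}

\begin{document}
\title{A Harder Halfspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well halfspaces $h\colon\zoon\to\{-1,+1\}$ can be
approximated pointwise by polynomials and by rational functions of degree
$d\le n^{1-\epsilon}$. The best lower bounds on the error were
$1-2^{-\Omega(n)}$ and $1-2^{-\Omega(n/d)}$, respectively (Sherstov), a
logarithmic factor in the exponent away from the classical upper bounds. We
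construct an explicit halfspace that requires error $1-n^{-\Omega(n)}$ and
$1-n^{-\Omega(n/d)}$, which is optimal.

The range of degrees is optimal as well: we prove that every halfspace has
approximants with error $1-(2n/d)^{-O(n)}$ and $1-(2n/d)^{-O(n/d)}$. For
polynomials, we show that the worst-case error is $1-(n/d)^{-\Theta(n)}$ for
all $d$ up to a constant fraction of $n$. As an application, the largest
threshold degree of the intersection of a halfspace with majority is
$\Theta(\sqrt n\log n)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Pointwise approximation is one of the basic ways of measuring the complexity
of a Boolean function $f\colon\zoon\to\{-1,+1\}$. Let
\[
E(f,d)=\inf_{p}\|f-p\|_\infty,\qquad R(f,d)=\inf_{p,q}\|f-p/q\|_\infty,
\]
where $p$ and $q$ range over real polynomials of degree at most $d$, and $q$
has no zeros on $\zoon$. The zero polynomial achieves error $1$. Lower bounds
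that come close to this trivial value are the ones needed in the study of
threshold circuits, large-error communication, and learning by
sign-representing polynomials. This paper concerns the case where $f$ is a
\emph{halfspace}, that is, the sign of an affine function.

\subsection{The missing logarithm}

The question of how large the weights of a halfspace must be goes back to
Myhill and Kautz~\cite{MK}. Muroga~\cite{Mur} showed that integer weights of
magnitude $n^{O(n)}$ always suffice. Together with Newman's approximation of
the sign function~\cite{New}, this gives
\begin{equation}\label{eq:classical}
E(h,d)\le 1-n^{-O(n)},\qquad R(h,d)\le 1-n^{-O(n/d)}
\end{equation}
for every halfspace $h$ and every $1\le d\le n$. H{\aa}stad~\cite{Has} matched
the first bound for $d=1$; see also Alon and V\~u~\cite{AV}. The lower bounds
for higher degree have all been weaker. Beigel~\cite{Bei} gave a halfspace
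with $E(h,d)\ge1-2^{-\Omega(n/d^2)}$, and Podolskii~\cite{Pod} extended bounds
of this kind from halfspaces to polynomial threshold functions. The strongest
result is due to Sherstov, who first proved the existence of~\cite{She13b},
and then constructed in polynomial time~\cite[Theorem~1.1]{She21}, a halfspace
with
\begin{equation}\label{eq:sherstov}
E(h,d)\ge 1-2^{-\Omega(n)},\qquad R(h,d)\ge 1-2^{-\Omega(n/d)}
\qquad(1\le d\le cn),
\end{equation}
where $c>0$ is an absolute constant. Later work has strengthened the
communication-theoretic side of the subject~\cite{HHL,BJ}. To our knowledge,
the factor $\log n$ that separates the exponents in \eqref{eq:classical} and
\eqref{eq:sherstov} has remained, even for nonexplicit halfspaces. Our main
result removes it.

\begin{thm}\label{thm:main}
Fix $\epsilon\in(0,1)$. There is an algorithm that, given any sufficiently
large $n$, outputs in polynomial time a halfspace
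$h_n\colon\zoon\to\{-1,+1\}$ with
\begin{align*}
E(h_n,d)&\ge 1-n^{-\Omega(n)},&&1\le d\le n^{1-\epsilon},\\
R(h_n,d)&\ge 1-n^{-\Omega(n/d)},&&1\le d\le n^{1-\epsilon},
\end{align*}
where the implied constants depend only on $\epsilon$. The same halfspace also
satisfies~\eqref{eq:sherstov}.
\end{thm}

By \eqref{eq:classical}, both bounds are tight up to the constants in the
exponents. The first implies that every integer polynomial of degree at most
$n^{1-\epsilon}$ that agrees in sign with $h_n$ has weight $n^{\Omega(n)}$.
H{\aa}stad's theorem is the case of degree $1$.

\subsection{Large degree}

Theorem~\ref{thm:main} cannot be extended to any $d=n^{1-o(1)}$, because there
the classical upper bounds are no longer optimal.

\begin{thm}\label{thm:upper}
For every halfspace $h\colon\zoon\to\{-1,+1\}$ and every $1\le d\le n$,
\[
E(h,d)\le 1-\Bigl(\frac{2n}{d}\Bigr)^{-O(n)},\qquad
R(h,d)\le 1-\Bigl(\frac{2n}{d}\Bigr)^{-O(n/d)}.
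\]
\end{thm}

In particular, \eqref{eq:sherstov} is tight when $d=\Theta(n)$. For
polynomials, we match Theorem~\ref{thm:upper} at every degree.

\begin{thm}\label{thm:poly}
There are a constant $c>0$ and an algorithm that, given $n$ and
$1\le d\le cn$, outputs in time polynomial in $n$ a halfspace $h$ in $n$
variables with $E(h,d)\ge1-(n/d)^{-\Omega(n)}$. Consequently,
\[
\max_h E(h,d)=1-(n/d)^{-\Theta(n)}\qquad(1\le d\le cn).
\]
\end{thm}

One case is left open. For rational functions with $n^{1-o(1)}\le d\le o(n)$,
the exponents in \eqref{eq:sherstov} and Theorem~\ref{thm:upper} differ by a
factor of order $\log(n/d)$.

\subsection{Intersections of halfspaces}

The \emph{threshold degree} $\degthr(f)$ is the least degree of a polynomial
that agrees in sign with $f$. Write $f\wedge g$ for the conjunction of $f$ and
$g$ on disjoint variables. Beigel, Reingold, and Spielman~\cite{BRS} showed
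how to bound $\degthr(f\wedge g)$ by rational approximation. Their method
gives $\degthr(h\wedge\MAJ_n)=O(\sqrt n\log n)$ for every halfspace $h$ in $n$
variables, whereas the best lower bound was
$\Omega(\sqrt{n\log n})$~\cite[Section~5.3]{She21}. The upper bound turns out
to be the truth.

\begin{thm}\label{thm:maj}
The halfspace of Theorem~\ref{thm:main} with $\epsilon=1/4$ satisfies
\[
\degthr(h_n\wedge\MAJ_n)=\Theta(\sqrt n\log n).
\]
\end{thm}

\subsection{Proof overview}

The lower bounds have two components, and the upper bounds a third.

\subsubsection*{Registers.}
Sherstov's halfspace hides an integer $s$ in a pseudorandom subset sum, so
that low-degree polynomials can access $s$ only through a univariate
polynomial. We use his idea as a building block, over a large alphabet, and
call the result a \emph{register}. A linear form in $n$ bits takes at most
$2^n$ values, so one register cannot cover the range $n^{\Omega(n)}$ that we
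need. We instead place many registers at successive scales and let them share
their Boolean variables. The sharing uses the lines of an affine plane, much
as in codes with many disjoint recovery sets~\cite{FVY}. It spends $O(1)$ bits
per digit of $\Theta(\log n)$ bits, on the condition that few digits are
nonzero at a time. A scale-by-scale growth argument in the manner of
Beigel~\cite{Bei} then proves Theorem~\ref{thm:poly}.

\subsubsection*{Sparse interpolation.}
A rational approximant is more dangerous. If it could tell which register is
in use, it could spend its entire degree on each register separately. To
prevent this, we build the registers by recursive concatenation with a
Reed--Solomon code. Activity in a register then becomes, from the point of
view of low-degree functions, a bounded linear combination of \emph{sparse}
inputs on which the linear form vanishes. As a result, the size of the
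denominator is governed at all scales by one log-convex function, whose slope
can increase by only $O(d)$ in total. In some register it increases by little,
and there the approximant behaves like a monomial over a long range.

\subsubsection*{Smoothing.}
For Theorem~\ref{thm:upper}, we perturb the input by a random integer vector
with Fej\'er-distributed coordinates, a device familiar from small-ball
estimates~\cite{Ess}. The Fourier frequencies that survive are simultaneous
diophantine approximations of the weights, in the spirit of Frank and
Tardos~\cite{FT}. Each surviving wave has a polynomial approximant of degree
$O(d)$ with small \emph{relative} error, and this accuracy is enough.

\section{Preliminaries}

\subsection{Notation}
Logarithms are to base $2$. For real $\theta$, we write $\|\theta\|$ for the
distance to the nearest integer and $e(\theta)=\exp(2\pi\mathbf{i}\theta)$.
If $E(h,d)<1-\delta$, then some polynomial $p$ of degree at most $d$ satisfies
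$\delta\le hp\le2$. Conversely, $0<a\le hp\le b$ implies $E(h,d)\le1-a/b$. The
same holds for $R$ and rational functions. Neither $E$ nor $R$ increases when
some of the variables are fixed.

\subsection{Polynomial approximation}

\begin{fact}[Muroga~\cite{Mur}]\label{fact:muroga}
Every halfspace on $\zoon$ equals $\sgn L$ for an affine function $L$ with
integer coefficients such that $1\le|L|\le(2n)^{O(n)}$ on $\zoon$.
\end{fact}

\begin{fact}[Markov; see~\cite{Riv}]\label{fact:markov}
Let $f$ be a univariate polynomial of degree at most $k$, and $M\ge k^2$ a
positive integer. If $|f|\le B$ at the integers of $[-M,M]$, then
$|f'|\le2k^2B/M$ on $[-M,M]$.
\end{fact}

\begin{proof}
On $[-M,M]$, Markov's inequality gives $\|f'\|_\infty\le k^2\|f\|_\infty/M$.
Hence $\|f\|_\infty\le B+\|f'\|_\infty/2\le B+\|f\|_\infty/2$, and
$\|f\|_\infty\le2B$.
\end{proof}

We also use Lagrange interpolation. For real $y$ and an integer $k\ge0$, there
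are coefficients $\alpha_j$ such that every $f$ of degree at most $k$
satisfies
\begin{equation}\label{eq:lagrange}
f(y)=\sum_{j=0}^k\alpha_jf(j),\qquad\sum_{j=0}^k|\alpha_j|\le(k+1)(|y|+k)^k.
\end{equation}

\subsection{Rational approximation}

\begin{fact}[Newman~\cite{New}; see {\cite[Theorem~2.4]{She13a}}]
\label{fact:newman}
For $N>1$ and an integer $k\ge1$, the sign function has a rational approximant
of degree $k$ on $[-N,-1]\cup[1,N]$ with error at most $1-N^{-1/k}$.
\end{fact}

\begin{thm}[Sherstov~\cite{She13a}]\label{thm:conj}
\textup{(i)} If Boolean functions $f,g$ are not identically false and
$D=\degthr(f\wedge g)$, then $R(f,4D)+R(g,2D)<1$.

\textup{(ii)} For $\log n\le d<\lfloor n/4\rfloor$, one has
$R(\MAJ_n,d)=2^{-\Theta(d/\log(n/d))}$.
\end{thm}

\section{Registers}\label{sec:registers}

From now on, $K$ is a prime larger than a suitable absolute constant, and
$\lambda=K^{1/3}$.

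\subsection{Digits and counters}

A \emph{system} consists of finitely many \emph{digits} and \emph{counters},
each with an integer weight. The digits are partitioned into \emph{blocks} of
size at most $K^2$, and each counter has a positive integer \emph{capacity}. A
\emph{point} $x$ assigns an element of $\{0,\dots,K-1\}$ to each digit and a
real number to each counter. Its \emph{value} $L(x)$ is the weighted sum of
its coordinates. Points with no common nonzero digit are added coordinatewise.
A point is \emph{legal} if each block has at most one nonzero digit, and each
counter holds an integer whose absolute value is at most the capacity.

A function on points has \emph{degree} at most $k$ if it is a linear
combination of products of at most $k$ factors, each factor being either an
arbitrary function of one digit or the coordinate of one counter. Substituting
a function of degree at most $1$ for a counter does not increase the degree.

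\begin{lem}\label{lem:encode}
Given a system with $B$ blocks and total capacity $C$, one can construct in
polynomial time a halfspace $h$ in $2K^2B+2C$ variables with the following
properties, where $s(x)=\sgn(L(x)+\frac12)$.
\begin{enumerate}
\item[(i)] If $E(h,d)<1-\delta$, there is a function $p$ of degree at most $d$
with $\delta\le sp\le2$ at all legal points.
\item[(ii)] If $R(h,d)<1-\delta$, there are functions $p,q$ of degree at most
$2d$ with $q>0$ and $\delta q\le sp\le2q$ at all legal points.
\end{enumerate}
\end{lem}

\begin{proof}
Index the digits of a block by elements $a\in\mathbb F_K^2$. Let $w_a$ be
their weights, with $w_a=0$ for unused indices. Introduce a Boolean variable
of weight $-w_a$ for each $a$. For each of the $K^2$ nonvertical lines,
introduce a Boolean variable whose weight is the sum of $w_a$ over the line.
To encode the state in which digit $a$ equals $t$ and the rest of the block is
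zero, switch on the lines through $a$ of slopes $0,\dots,t-1$, and all
elements of these lines other than $a$. The lines meet only at $a$, so the
total weight is $tw_a$. On legal points, each Boolean variable is a sum of
functions of single digits, and thus agrees with a function of degree $1$.

For a counter of weight $w$ and capacity $c$, introduce $2c$ Boolean variables
of weight $w$ and a constant term $-cw$. Encode the integer $y$ by a uniformly
random string with $c+y$ ones. As in Minsky--Papert symmetrization~\cite{MP},
the expectation of a product of $k$ of these variables is a polynomial in $y$
of degree at most $k$.

Let $h$ be the sign of $\frac12$ plus the resulting affine form. Then $h=s(x)$
on every encoding of a legal point $x$. Moreover, the expectation of a
degree-$k$ polynomial over the encodings of $x$ agrees, on legal points, with
a function of degree at most $k$. This proves (i). For (ii), an approximant
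$p_0/q_0$ satisfies $\delta q_0^2\le hp_0q_0\le2q_0^2$, and we take the
expectations of $p_0q_0$ and $q_0^2$.
\end{proof}

\subsection{An explicit construction}

Let $M=K^m$ for an integer $m\ge2$. A list of digits with weights
$w_1,\dots,w_N\in[0,M/K]$ is a \emph{register of modulus $M$ and strength
$\beta$} if, for every real $\theta$, at least $\beta$ indices $i$ satisfy
\begin{equation}\label{eq:strength}
K\|\theta w_i\|\ge\min\{M\|\theta\|,\lambda\}.
\end{equation}
It suffices to check this for $\theta\in[0,1/2]$. The next lemma is a
large-alphabet analogue of the construction of Ajtai et al.~\cite{AIKPS} that
was used in~\cite{She21}.

\begin{lem}\label{lem:register}
A register of modulus $K^m$ and strength $6m$, with at most $348m$ digits, can
be constructed in time polynomial in $K$ and $m$.
\end{lem}

\begin{proof}
We achieve strength $m$ with at most $58m$ digits; six copies then suffice.
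Let $b$ be the least positive integer with $K^b\ge m$, so that $b\le m$. By
Chebyshev's bounds, we can choose $2\lceil m/b\rceil$ primes in
$(K^b,K^{b+1}]$.

Fix one of these primes $p$. Call $u\in\{0,\dots,p-1\}$ \emph{bad} for
$a\in\{1,\dots,p-1\}$ if $\|au/p\|<3\lambda/K$. A random $u$ is bad for a
given $a$ with probability at most $6\lambda/K+1/p\le1/\lambda$. Build a list
$U_p$ of $14b$ residues greedily, each time minimizing
$\sum_a\lambda^{\mathrm{bad}(a)}$, where $\mathrm{bad}(a)$ counts the entries
that are bad for $a$. By averaging, each step at most doubles this sum. At the
end, $\mathrm{bad}(a)\le\log_\lambda(p2^{14b})\le6b+7b$. So for each $a$, at
least $b$ entries are not bad.

Put $Q=M/K$. Take $m$ digits of weight $1$, $m$ digits of weight $Q$, and a
digit of weight $\lfloor Qu/p\rfloor$ for each chosen $p$ and each $u\in U_p$.
There are at most $2m+28(m+b)\le58m$ digits.

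Let $\theta\in[0,1/2]$. If $\theta\ge\lambda/K$, the digits of weight $1$
satisfy \eqref{eq:strength}. If $\theta Q\le1/2$ or
$\|\theta Q\|\ge\lambda/K$, the digits of weight $Q$ do. Otherwise
$\theta<\lambda/K$ and $|\theta Q-a|<\lambda/K$ for an integer $1\le a\le Q$,
and therefore
\[
\bigl|\theta\lfloor Qu/p\rfloor-au/p\bigr|<2\lambda/K.
\]
Fewer than $m/b$ of the chosen primes divide $a$. Each of the others supplies
$b$ digits with $\|\theta w\|\ge\lambda/K$, for a total of at least $m$.
\end{proof}

\subsection{Fooling distributions}

Consider a register with $N$ digits. For $t\in\{0,\dots,K-1\}^N$, let
$V(t)=\sum_iw_it_i$, so that $0\le V(t)\le NM$. Expectations over $t$ are
uniform. The functions of $t$ of degree at most $k$ are spanned by the
characters $\chi$ of $\mathbb Z_K^N$ that depend on at most $k$ coordinates.
Their number is
\[
D(N,k)=\sum_{i\le k}\binom Ni(K-1)^i.
\]
For fixed $t_0$, let $\kappa(t)=\sum_\chi\chi(t_0-t)$, summed over these
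characters. Then $\kappa$ is real, has degree at most $k$, and satisfies
$|\kappa|\le D(N,k)$. Every real $g$ of degree at most $k$ obeys
\begin{equation}\label{eq:kernel}
g(t_0)=\Exp_t[g\kappa],\qquad g(t_0)^2\le D(N,k)\Exp_t[g^2].
\end{equation}
The following lemma plays the role of the fooling distributions
of~\cite[Section~4.2]{She21}.

\begin{lem}\label{lem:fool}
Suppose that the register has modulus $M=K^m$ and strength $5m$, and that
$D(N,k)\le2^m$. Then for each integer $\sigma$, there is a probability
distribution on $\{t:V(t)\equiv\sigma\pmod M\}$ under which every function of
degree at most $k$ has the same expectation as under the uniform distribution.
\end{lem}

\begin{proof}
Write $D=D(N,k)$. Since $N\ge5m$, the hypothesis forces $k\le m$. Define
\[
\nu(g)=M\Exp_t\bigl[g(t)\,\mathbf 1_{V(t)\equiv\sigma}\bigr]
=\sum_{-M/2<a\le M/2}e(-a\sigma/M)\Exp_t\bigl[g(t)\,e(aV(t)/M)\bigr].
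\]
Let $\chi$ be a character that depends on at most $2k$ coordinates, and let
$a\ne0$. At least $3m$ of the other coordinates satisfy \eqref{eq:strength}
with $\theta=a/M$. For each of them,
\[
\Bigl|\Exp_{t_i}e(\theta w_it_i)\Bigr|\le\frac1{2K\|\theta w_i\|}
\le\frac1{2\min\{|a|,\lambda\}}.
\]
Therefore
\[
|\nu(\chi)-\Exp\chi|\le8^{-m}\Bigl(2\sum_{a\ge1}a^{-3m}+M\lambda^{-3m}\Bigr)
\le\eta:=4\cdot8^{-m}.
\]
In particular, $\nu(1)>0$, and the residue class is nonempty.

If the desired distribution does not exist, a separating hyperplane gives a
real $g$ of degree at most $k$ that has $\Exp g=0$ and is positive on the
residue class. Normalize so that $\Exp g^2=1$. The Fourier coefficients of $g$
then have absolute sum at most $\sqrt D$, and so
\[
1-\eta D\le\nu(g^2)\le\sqrt D\,\nu(g)\le\eta D.
\]
This contradicts $\eta D\le4\cdot4^{-m}\le1/4$.
\end{proof}

\section{Sparse interpolation}\label{sec:sparse}

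This section builds the system used for rational approximation. Fix an integer
$\ell\ge9$, and assume that $K$ is large in terms of $\ell$. Implied constants
may depend on $\ell$. Put
\[
\Lambda=K^K,\qquad\Gamma=K^5,\qquad J=K^2,\qquad T=2K-2,
\]
and let $m_i=4K^{i+3}$ and $M_i=K^{m_i}$ for $0\le i\le\ell$.

\subsection{A tree of registers}

A \emph{node of level $0$} consists of the register of modulus $M_0$ from
Lemma~\ref{lem:register} and three counters. The counters have weights
$1,M_0^{1/2},M_0$ and are called its \emph{ports}. The number $N_0$ of digits
satisfies $24K^3\le N_0\le1392K^3$.

For $i\ge1$, put $\mu=M_{i-1}^{1/2}$, so that $M_i=\mu^{2K}$. A \emph{node of
level $i$} has $2K+1$ counters of weights $1,\mu,\dots,\mu^{2K}$, called
\emph{hubs}. The hubs of weights $1,M_i^{1/2},M_i$ are its \emph{ports}. The
node also has $8K$ \emph{children}. Child $b$ is a node of level $i-1$ with
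all weights multiplied by
\[
\zeta_b=\sum_{a=0}^TG_{ba}\mu^a,
\]
where the rows $G_b$ are as follows.
\begin{itemize}
\item There are $2K$ \emph{low} children, with $G_b=(1,0,\dots,0)$.
\item There are $2K$ \emph{high} children, with $G_b=(0,\dots,0,1)$.
\item There are $4K$ \emph{coding} children $b=1,\dots,4K$. For these,
$G_{ba}=b^a\bmod p$ for $a<T$ and $G_{bT}=0$, where $p$ is a fixed prime in
$(4K,8K)$.
\end{itemize}
Any $T$ coding rows, restricted to the columns $a<T$, form a Vandermonde
matrix modulo $p$. This matrix is therefore invertible over $\mathbb Q$, and
its minors are at most $T!\,(8K)^T\le\Lambda^5$ in absolute value. Note that
$\mu\ge\Lambda^{2K^2}$ and $\zeta_b\le\mu^T$. By induction, all digits in the
subtree have weight at most $M_i/K$, and all counters have weight at most
$M_i$. Whenever we discuss a single node, we measure weights in units of its
first port.

An \emph{instance} of a node of level $0$ is the node itself. An instance of a
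node of level $i\ge1$ consists of its hubs together with instances of at least
$7K$ of its children, which we call \emph{retained}.

\begin{lem}\label{lem:instance}
The digits of an instance of level $i$ form a register of modulus $M_i$ and
strength $6m_i$.
\end{lem}

\begin{proof}
We induct on $i$. Let $i\ge1$ and $\theta\in[0,1/2]$. It suffices to find $2K$
children with
\[
\mu^2\|\theta\zeta_b\|\ge\min\{M_i\theta,\lambda\},
\]
because at least $K$ of them are retained, and each of those supplies
$6m_{i-1}$ digits. If $\theta\mu^T\le1/2$, take the high children. If
$\theta\ge\lambda/\mu^2$, take the low children.

In the remaining case, we claim that fewer than $T$ coding children have
$\|\theta\zeta_b\|<\lambda/\mu^2$. Suppose that $T$ of them do, and let
$H\ge1$ be the absolute value of the determinant of their rows. By Cramer's
rule, each $H\mu^a$ with $a<T$ is an integer combination of these $\zeta_b$,
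with coefficients at most $\Lambda^5$ in absolute value. Hence
\[
\|H\theta\mu^a\|\le T\Lambda^5\lambda/\mu^2<1/(2\mu)\qquad(0\le a<T).
\]
Also $H\theta<1/(2\mu)$. If $H\theta\mu^{a-1}<1/(2\mu)$, then
$H\theta\mu^a<1/2$, and so $H\theta\mu^a=\|H\theta\mu^a\|$. Induction on $a$
thus gives $H\theta\mu^{T-1}<1/(2\mu)$, contrary to $\theta\mu^T>1/2$.
\end{proof}

We now define the system. Let $M=M_\ell$. For $j=1,\dots,J$, \emph{window $j$}
is a node of level $\ell$ with all weights multiplied by $M^{j-1}$. We
identify the last port of window $j$ with the first port of window $j+1$. Let
$\cc_{j-1}$ and $\cc_j$ be the unit vectors of the first and last ports of
window $j$, so that $L(\cc_j)=M^j$. A block consists of the $J$ copies of one
digit, one from each window.

Put $S_i=(100K)^iN_0$. Ports of level $i$ have capacity $5S_i$, and the other
hubs of level $i$ have capacity $2S_{i-1}$. There are $(8K)^\ell N_0$ blocks,
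and the total capacity is $O(JS_\ell)$. So Lemma~\ref{lem:encode} produces a
halfspace in $O(K^{\ell+5})$ variables, in time polynomial in $K$.

\subsection{Footprints and configurations}

A \emph{footprint} $\phi$ assigns a nonnegative integer to each digit and each
counter. Its \emph{mass} $|\phi|$ is the sum of its entries. It is
\emph{admissible} if it totals at most $1$ on each block and is at most the
capacity on each counter. A point $x$ \emph{fits} $\phi$ if its nonzero digits
lie in the support of $\phi$, and each counter $c$ holds an integer with
$|x_c|\le\phi_c$. A point that fits an admissible footprint is legal.

Each instance $I$ has a footprint $\phi_I$. At level $0$, it places $1$ on
each digit and $2S_0$ on each port. At level $i\ge1$, it is the sum of
\begin{itemize}
\item the footprints of the retained child instances;
\item $S_{i-1}$ on each hub, and on each port of each retained child;
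\item a further $2S_i$ on each of the node's three ports.
\end{itemize}
By induction, the first two items have mass at most
$(56K+26K+1)S_{i-1}\le S_i$. Thus, at every level $i$, the mass of $\phi_I$
outside the node's own ports is at most $S_i$, and
\begin{equation}\label{eq:mass}
|\phi_I|\le7S_i\le\Gamma K^{i-1}.
\end{equation}
The footprint of any instance places at most $4S_i$ on a port of level $i$,
and at most $S_{i-1}$ on any other hub of level $i$. In particular, it is
admissible.

\begin{lem}\label{lem:room}
Let $\phi$ be admissible with $|\phi|<K^\ell$. Then every window has an
instance $I$ such that $\phi+\phi_I$ is admissible.
\end{lem}

\begin{proof}
Define the cost of a node as the number of digits in its subtree whose blocks
meet the support of $\phi$, plus the mass of $\phi$ on the counters of its
subtree. A window has cost less than $K^\ell$. A node of level $i\ge1$ and
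cost less than $K^i$ has fewer than $K$ children of cost at least $K^{i-1}$.
Discard those children and recurse on the others.

The retained nodes of level $0$ have cost $0$, so $\phi$ does not meet their
blocks. On each counter of a retained node of level $i$, the entry of $\phi$
is less than $K^i$. This is within the spare capacity, which is at least $S_i$
for a port and at least $S_{i-1}\ge K^i$ for any other hub.
\end{proof}

Consider a node of level $i\ge1$. Let $\ee_0,\dots,\ee_{2K}$ be the unit
vectors of its hubs, and let $\ee_{b,0},\ee_{b,1},\ee_{b,2}$ be those of the
ports of child $b$. The points
\[
r_{b,s}=\ee_{b,s}-\sum_{a=0}^TG_{ba}\ee_{a+s}\qquad(s=0,1,2)
\]
have value $0$. We call them \emph{relations}. The footprint $\phi_r$ of a
relation $r$ is its coordinatewise absolute value, and has mass at most
$16K^2$.

A \emph{packet} is a pair of one of two kinds:
\begin{itemize}
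\item $(r,\phi_r)$, where $r$ is a relation;
\item $(x,\phi_I)$, where $I$ is an instance of any level, $x$ fits $\phi_I$,
and $L(x)=0$.
\end{itemize}
A \emph{configuration} is a possibly empty list of packets whose footprints
have an admissible sum. That sum is the footprint of the configuration, and
its mass is the mass of the configuration. When a configuration is used as a
point, we mean the sum of the points of its packets. This point is legal and
has value $0$.

\subsection{Reduction to sparse configurations}

Let $\phi$ be admissible, and let $x$ be a point whose nonzero digits lie in
the support of $\phi$. We say that $(x,\phi)$ is \emph{$k_0$-reducible with
exponent $c$} if, for each integer $0\le k\le k_0$, there is a signed measure
$\psi_k$ on configurations such that:
\begin{enumerate}
\item[(a)] every configuration in its support has footprint at most $\phi$ and
mass at most $\Gamma k$;
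\item[(b)] $\sum_z\psi_k(z)f(z)=f(x)$ for all $f$ of degree at most $k$;
\item[(c)] $\|\psi_k\|_1\le\Lambda^{ck}$.
\end{enumerate}
For $k=0$, the unit mass on the empty configuration always works. The first
step is to show that reducibility is preserved by sums, with no loss in the
constant $\Gamma$. The formula in the proof is that of Smolyak's sparse
grids~\cite{Smo}.

\begin{lem}\label{lem:sum}
Let $(x_1,\phi_1),\dots,(x_v,\phi_v)$ be $k_0$-reducible with exponent $c$,
where $v\le\Lambda$ and $\sum\phi_i$ is admissible. Then
$(\sum x_i,\sum\phi_i)$ is $k_0$-reducible with exponent $c+2$.
\end{lem}

\begin{proof}
Let $\psi_{i,k}$ be the given measures. Put $\nu_{i,0}=\psi_{i,0}$ and
$\nu_{i,k}=\psi_{i,k}-\psi_{i,k-1}$ for $k\ge1$. Then $\nu_{i,k}$ annihilates
all functions of degree less than $k$. Identify a tuple of configurations with
their concatenation, and define
\[
\psi_k=\sum_{k_1+\dots+k_v\le k}\nu_{1,k_1}\otimes\dots\otimes\nu_{v,k_v}.
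\]
Property (a) is immediate. There are at most $(v+1)^k$ terms, each of norm at
most $(2\Lambda^c)^k$, which gives (c).

For (b), let $f$ have degree at most $k$. The footprints $\phi_i$ use disjoint
sets of digits. So for points $y_i$ whose nonzero digits lie in the support of
$\phi_i$, we can write $f(y_1+\dots+y_v)$ as a fixed linear combination of
products $\prod f_i(y_i)$, where $\deg f_i\le d_i$ and $\sum d_i\le k$. Apply
$\psi_k$ to such a product. The terms with some $k_i>d_i$ vanish. The
remaining terms telescope to $\prod\psi_{i,d_i}(f_i)=\prod f_i(x_i)$.
\end{proof}

A \emph{relaxed point} of an instance $I$ is a point of value $0$ that fits
$\phi_I$, except that the three ports of the top node of $I$ may hold
arbitrary real numbers.

\begin{lem}\label{lem:reduce}
Let $x$ be a relaxed point of an instance $I$ of level $i$, whose ports are at
most $\Lambda^c$ in absolute value. Then $(x,\phi_I)$ is $K^i$-reducible, with
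an exponent that depends only on $c$ and $\ell$.
\end{lem}

\begin{proof}
We induct on $i$, allowing implied constants to depend on $c$. Let
$1\le k\le K^i$.

\smallskip
\emph{Case 1: $k>K^{i-1}$.} This case includes the base $i=0$. By
\eqref{eq:mass}, we may use any packets with footprint $\phi_I$. Keep all
counters of $x$ fixed except the three ports. Let $x(t,u,v)$ be the point with
digits $t$ on $I$, with first two ports $u$ and $v$, and with the last port
chosen to make the value $0$. The last port is a function of $(t,u,v)$ of
degree $1$, and $x=x(t_0,u_0,v_0)$ for some $t_0,u_0,v_0$.

Let $f$ have degree at most $k$. Two applications of \eqref{eq:lagrange}
express $f(x)$ through the numbers $f(x(t_0,u,v))$ with
$u,v\in\{0,\dots,k\}$, using coefficients of absolute sum $\Lambda^{O(k)}$.
Fix such $u,v$. The last port is at most $S_i+2k\le2S_i$ in absolute value. It
is an integer precisely when $V(t)$ lies in a certain residue class modulo
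$M_i$. For $t$ in that class, $(x(t,u,v),\phi_I)$ is a packet.

The instance has $N=K^{O(1)}$ digits, so
$D(N,2k)\le K^{O(k)}\le\min\{2^{m_i},\Lambda^k\}$. By \eqref{eq:kernel},
\[
f(x(t_0,u,v))=\Exp_t\bigl[f(x(t,u,v))\,\kappa(t)\bigr],
\qquad|\kappa|\le\Lambda^k.
\]
The integrand has degree at most $2k$ in $t$. Lemmas \ref{lem:instance}
and~\ref{lem:fool} therefore let us replace the uniform distribution by one on
the required residue class. This gives $\psi_k$.

\smallskip
\emph{Case 2: $k\le K^{i-1}$.} We claim that
\begin{equation}\label{eq:decomp}
x=\sum_bx_b+\sum_{b,s}\eta_{b,s}r_{b,s},
\end{equation}
where $b$ ranges over the retained children, $x_b$ is a relaxed point of the
child instance $I_b$, and the ports of $x_b$ and the reals $\eta_{b,s}$ are
$\Lambda^{O(1)}$ in absolute value.

Restrict $x$ to the subtree of child $b$, and subtract the multiple
$\tau_b\ee_{b,2}$ that makes the value $0$. This gives a relaxed point $x_b'$
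of $I_b$, and $|\tau_b|\le S_i$. The remainder
\[
y=x-\sum_bx'_b-\sum_b\tau_br_{b,2}
\]
is supported on the hubs, has value $0$, and has entries $\Lambda^{O(1)}$ in
absolute value. Put $\mathbf f_a=\ee_a-\ee_{a+1}/\mu$. Since $L(y)=0$, we have
\[
y=\sum_{a=0}^{2K-1}\alpha_a\mathbf f_a,\qquad
\alpha_a=\sum_{a'\le a}y_{a'}\mu^{a'-a},\qquad|\alpha_a|\le2\|y\|_\infty.
\]
For $s=0,1$, the definition of the relations gives
\begin{equation}\label{eq:carry}
\sum_{a=0}^TG_{ba}\mathbf f_{a+s}
=(\ee_{b,s}-\ee_{b,s+1}/\mu)-r_{b,s}+r_{b,s+1}/\mu.
\end{equation}
At least $3K\ge T$ coding children are retained. Inverting $T$ of their rows
expresses each of $\mathbf f_0,\dots,\mathbf f_{T-1}$ through the right-hand
sides of \eqref{eq:carry}, with coefficients at most $\Lambda^5$ in absolute
value. A retained high child gives $\mathbf f_T$ and
$\mathbf f_{T+1}=\mathbf f_{2K-1}$ directly. The vectors
$\ee_{b,s}-\ee_{b,s+1}/\mu$ have value $0$ and are supported on the ports of
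child $b$, so their multiples can be absorbed into $x'_b$. This
proves~\eqref{eq:decomp}.

Each $(x_b,\phi_{I_b})$ is $K^{i-1}$-reducible by induction. For each relation
$r=r_{b,s}$, so is $(\eta_{b,s}r,K^{i-1}\phi_r)$: apply \eqref{eq:lagrange} to
the configurations made of $0,1,\dots,k$ copies of the packet $(r,\phi_r)$.
Together, the footprints $K^{i-1}\phi_r$ place $K^{i-1}\le S_{i-1}$ on each
port of a retained child, and at most $24K\cdot8K\cdot K^{i-1}\le S_{i-1}$ on
each hub. The sum of all these footprints and the $\phi_{I_b}$ is therefore at
most $\phi_I$. Lemma~\ref{lem:sum} completes the proof.
\end{proof}

We can now state the property of the system that the lower bound uses.

\begin{thm}\label{thm:sparse}
Let $\Delta$ be a positive integer with $\Gamma\Delta<K^\ell$, and let $\Zc$
be the set of configurations of mass at most $\Gamma\Delta$. For each
$z\in\Zc$, with footprint $\phi_z$, and each window, there is an instance $I$
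of that window such that $\phi_z+\phi_I$ is admissible. Moreover,
\[
|f(z+x)|\le\Lambda^{O(\Delta)}\max_{z'\in\Zc}|f(z')|
\]
for every $f$ of degree at most $\Delta$ and every relaxed point $x$ of $I$
whose ports are at most $\Lambda$ in absolute value.
\end{thm}

\begin{proof}
Lemma~\ref{lem:room} provides $I$. We check that every packet is
$\Delta$-reducible with exponent $O(1)$. A relation represents itself for all
$k\ge1$. A packet $(y,\phi_{I'})$ of level $i$ is covered by
Lemma~\ref{lem:reduce} for $k\le K^i$, and represents itself for $k>K^i$
by~\eqref{eq:mass}. The pair $(x,\phi_I)$ is $\Delta$-reducible by
Lemma~\ref{lem:reduce} as well. A configuration has only $K^{O(1)}$ packets,
so Lemma~\ref{lem:sum} applies to $(x,\phi_I)$ together with the packets of
$z$. The resulting measure $\psi_\Delta$ is supported on $\Zc$.
\end{proof}

\section{Smoothing}\label{sec:smooth}

This section prepares the upper bounds and is independent of the previous two.
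Let $n$ be large and $\sqrt n\le d\le n$. Let $L(x)=w_0+\sum_{i=1}^nw_ix_i$ be
as in Fact~\ref{fact:muroga}. Put
\[
b=\lfloor d/400\rfloor,\qquad r=\lceil(n+1)/b\rceil=O(n/d).
\]
The function $\max\{0,1-r\|\theta\|\}$ has the nonnegative Fourier
coefficients $\frac1r\bigl(\frac{\sin(\pi y/r)}{\pi y/r}\bigr)^2$,
$y\in\mathbb Z$, which sum to $1$. Let $Y_0,\dots,Y_n$ be independent random
integers with this distribution, and put $S=\sum_{i=0}^nw_iY_i$. Then
\[
\varphi(\theta):=\Exp e(\theta S)=\prod_{i=0}^n\max\{0,1-r\|\theta w_i\|\}\ge0,
\qquad\Prob[S=0]\ge r^{-n-1}.
\]
For an integer $s\ge1$, let $F(s)=\Prob[|S|<s]$. The Dirichlet and Fej\'er
kernels give
\begin{align}
A(s)&:=\int\varphi(\theta)\sin(2\pi\theta s)\cot(\pi\theta)\,d\theta
=\frac{F(s)+F(s+1)}2,\label{eq:A}\\
B(s)&:=\int\varphi(\theta)\frac{\sin^2(\pi\theta s)}{\sin^2(\pi\theta)}\,d\theta
=\Exp\max\{0,s-|S|\}.\label{eq:B}
\end{align}
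Here and below, integrals are over $[-1/2,1/2]$ unless indicated otherwise.

\begin{lem}\label{lem:smooth}
There are polynomials $p_A$ and $p_B$ of degree at most $d/2$ such that, for
all $x\in\zoon$,
\[
\frac12\le\frac{p_A(x)\sgn L(x)}{A(|L(x)|)}\le\frac32,\qquad
\frac12\le\frac{p_B(x)}{B(|L(x)|)}\le\frac32.
\]
\end{lem}

\begin{proof}
Let $g$ be the polynomial of degree less than $D=100b$ that interpolates
$\sin(\pi y)$ at $D$ distinct nodes of $[-2b,2b]$, among them all the integers
in that interval. For $|y|\le2b$, the remainder formula gives
\begin{equation}\label{eq:relative}
|g(y)-\sin(\pi y)|\le\frac{\pi^D}{D!}\,(4b)^{D-1}\|y\|
\le2^{-D}|\sin(\pi y)|.
\end{equation}
Suppose that $\varphi(\theta)>0$. Then each $\theta w_i$ is congruent modulo
$1$ to a number $\xi_i$ with $|\xi_i|<1/r$. On $\zoon$, the affine function
$\xi_\theta(x)=\xi_0+\sum\xi_ix_i$ satisfies $|\xi_\theta|\le b$ and
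$\xi_\theta\equiv\theta L\pmod1$. Define
\[
p_A(x)=\int\varphi(\theta)\,g(2\xi_\theta(x))\cot(\pi\theta)\,d\theta,\qquad
p_B(x)=\int\varphi(\theta)\frac{g(\xi_\theta(x))^2}{\sin^2(\pi\theta)}\,d\theta,
\]
with the integrands taken to be $0$ where $\varphi=0$. By \eqref{eq:relative},
the integrands are bounded for each $x\in\zoon$. So $p_A$ and $p_B$ are
polynomials on $\zoon$ of degree at most $2D\le d/2$. The claim for $p_B$
follows from \eqref{eq:relative}, because the integrand in \eqref{eq:B} is
nonnegative.

For $p_A$, we must control cancellation. Let $s=|L(x)|$. For an integer
$1\le t\le s$, the Fej\'er kernel $\sin^2(\pi\theta t)/\sin^2(\pi\theta)$ is
at least $(2t/\pi)^2$ on $|\theta|\le1/(2t)$. Since $B(t)\le tF(s)$, we get
\[
\int_{|\theta|\le1/(2t)}\varphi\le3F(s)/t.
\]
Now $|\sin(2\pi\theta s)\cot(\pi\theta)|\le\min\{2s,1/(\pi|\theta|)\}$. Use
the first bound on $|\theta|\le1/(2s)$. Use the second on the ranges
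$1/(4t)<|\theta|\le1/(2t)$, as $t$ runs over the powers of $2$ with
$1\le t\le s$. These sets cover $[-1/2,1/2]$, and so
\[
\int\varphi(\theta)\,|\sin(2\pi\theta s)\cot(\pi\theta)|\,d\theta
\le(10+4\log s)F(s)\le O(n\log n)\,A(s).
\]
By \eqref{eq:relative}, the relative error of $p_A$ is at most
$2^{-D}\cdot O(n\log n)\le1/2$.
\end{proof}

\section{Main results}

\subsection{Polynomial approximation}

The polynomial lower bound needs only Section~\ref{sec:registers}.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Choose a prime $K$ with $K^3\le n/(5000d)\le8K^3$. It is as large as we please
if $c$ is small enough. Put $m=\lfloor n/(2500K^2)\rfloor\ge Kd$ and $M=K^m$,
and take the register of Lemma~\ref{lem:register}, with $N\le348m$ digits.

For $j=1,\dots,K^2$, let window $j$ consist of a copy of this register with
weights multiplied by $M^{j-1}$, and a counter of weight $M^j$ and capacity
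$2N$. Let $\cc_j$ be the unit vector of that counter. A block consists of the
$K^2$ copies of one digit. Lemma~\ref{lem:encode} gives a halfspace $h$ in
$6K^2N\le n$ variables. Observe that
\[
D:=D(N,2d)\le\Bigl(\frac{\mathrm eNK}{2d}\Bigr)^{2d}\le(500K^2)^{2m/K}\le2^m.
\]

Suppose that $E(h,d)<1-\delta$, and let $p$ be as in
Lemma~\ref{lem:encode}(i). Let $a_j$ be the maximum of $|p|$ over the legal
points supported on windows $1,\dots,j$. Then $a_0=|p(0)|\ge\delta$ and
$a_{K^2}\le2$. We will prove that
\begin{equation}\label{eq:growth}
a_j\ge K^{m/4}a_{j-1}\qquad(j=1,\dots,K^2).
\end{equation}
This gives $\delta\le2K^{-mK^2/4}=(n/d)^{-\Omega(n)}$, as required. The
matching upper bound is Theorem~\ref{thm:upper}, proved below.

\smallskip
\emph{Step 1: Making room.} Take a point that attains $a_{j-1}$. It has at
most $N$ nonzero digits. Keep a subset of them and set the others to zero. The
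value of $p$ is then a multilinear polynomial of degree at most $d$ in the
indicator vector of the subset. Each of its coefficients of degree $i$ is a
signed sum of $2^i$ values at subsets of size at most $i$. Hence some legal
point $z$ on windows $1,\dots,j-1$ has at most $d$ nonzero digits and
satisfies $|p(z)|\ge a_{j-1}/D$. Note that $|L(z)|\le6NM^{j-1}$.

\smallskip
\emph{Step 2: Univariatization.} The digits of window $j$ that lie in blocks
unused by $z$ form a register of strength $6m-d\ge5m$. For an assignment $t$
to these digits and a real $\sigma$, put
\[
x(t,\sigma)=z+t+\frac{\sigma-V(t)}M\,\cc_j,\qquad\text{so that}\qquad
L(x(t,\sigma))=L(z)+\sigma M^{j-1}.
\]
The functions $P(\sigma)=\Exp_tp(x(t,\sigma))$ and
$Q(\sigma)=\Exp_tp(x(t,\sigma))^2$ are polynomials of degree at most $2d$. Let
$\sigma$ be an integer with $|\sigma|\le M$. By Lemma~\ref{lem:fool}, both
expectations may be taken over one distribution on
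$\{t:V(t)\equiv\sigma\pmod M\}$, and for such $t$ the point $x(t,\sigma)$ is
legal. Therefore $|P(\sigma)|\le a_j$ and $0\le Q(\sigma)\le a_j^2$. For
$\sigma=\pm7N$, the sign of $p$ at these points is that of $\sigma$. Therefore
$P(-7N)\le0$ and $Q(7N)\le a_jP(7N)$.

\smallskip
\emph{Step 3: Growth.} By Fact~\ref{fact:markov}, we have
$P(7N)\le112d^2Na_j/M$ and
\[
Q(0)\le Q(7N)+56d^2Na_j^2/M\le168d^2Na_j^2/M\le2^ma_j^2/M.
\]
On the other hand, $x(0,0)=z$, so \eqref{eq:kernel} gives
$Q(0)\ge p(z)^2/D\ge a_{j-1}^2/8^m$. Thus
$a_j^2\ge(K/16)^ma_{j-1}^2$, which implies \eqref{eq:growth}.
\end{proof}

\subsection{Rational approximation}

For a univariate polynomial $f=\sum f_k\sigma^k$ and $\rho>0$, define
$\|f\|_{(\rho)}=\max_k|f_k|\rho^k$. If $f\ne0$, the function
$u\mapsto\log\|f\|_{(2^u)}$ is convex and piecewise linear, with integer
slopes in $[0,\deg f]$. The next lemma shows that a good approximant for the
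sign function forces this function to bend.

\begin{lem}\label{lem:univariate}
Let $U=2^W>1$ and $0<\delta<1$. Let $P,Q$ be polynomials such that $Q(\sigma)>0$
and $\delta Q(\sigma)\le P(\sigma)\sgn\sigma\le2Q(\sigma)$ for all integers
$0<|\sigma|\le U^2$. Suppose that
\[
\|f\|_{(1)}\|f\|_{(U^2)}\le U^\gamma\|f\|_{(U)}^2\qquad\text{for }f=P,Q.
\]
Then $\log(1/\delta)\ge W/(4\gamma+1)-11$.
\end{lem}

\begin{proof}
For $f=P,Q$, the second difference of $\log\|f\|_{(2^u)}$ at $u=0,W,2W$ is at
most $\gamma W$. Each breakpoint in $[W/2,3W/2]$ contributes at least $W/2$ to
it. So the two functions have at most $4\gamma$ breakpoints there in total,
and both are linear on some subinterval $[u_1,u_2]$ of length at least
$W/(4\gamma+1)$. We may assume that $u_2-u_1\ge11$.

On $[u_1,u_2]$, a single term $f_k\sigma^k$ attains the maximum that defines
$\|f\|_{(2^u)}$. If $2^{u_1+3}\le|\sigma|\le2^{u_2-3}$, the term of degree
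$k'$ is smaller than it by a factor of at least $8^{|k'-k|}$. Hence
$f(\sigma)/(f_k\sigma^k)\in[5/7,9/7]$. The sign conditions now force $k$ to be
odd for $P$ and even for $Q$. Choose integers
$\sigma_1\in[2^{u_1+3},2^{u_1+4}]$ and $\sigma_2\in[2^{u_2-4},2^{u_2-3}]$. The
values of $P/Q$ at these two points differ by a factor of at least
$(5/9)^2\sigma_2/\sigma_1\ge2^{u_2-u_1-10}$. Both values lie in $[\delta,2]$,
and the lemma follows.
\end{proof}

\begin{thm}\label{thm:rational}
Let $h$ be the halfspace in $O(K^{\ell+5})$ variables constructed in
Section~\ref{sec:sparse}. Then
\[
R(h,d)\ge1-K^{-\Omega(K^{\ell+5}/d)}\qquad(1\le d\le K^{\ell-6}).
\]
\end{thm}

\begin{proof}
We use the notation of Section~\ref{sec:sparse}. Suppose that
$R(h,d)<1-\delta$ with $0<\delta<1$, and assume first that $d\ge K^2$. Let
$p,q$ be as in Lemma~\ref{lem:encode}(ii). Put $\Delta=2d$, so that
$\Gamma\Delta<K^\ell$, and let $\Zc$ be as in Theorem~\ref{thm:sparse}. Put
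\[
U=M^{1/4},\qquad W=\log U=K^{\ell+3}\log K.
\]
We write $X\lesssim Y$ for $X\le\Lambda^{O(J\Delta)}Y$, and $X\approx Y$ if
this holds in both directions. By Lagrange interpolation, every polynomial $f$
of degree at most $2\Delta$ satisfies
\begin{equation}\label{eq:grid}
\|f\|_{(\rho)}\approx\max_{\tau=1,\dots,2\Delta+1}|f(\tau\rho)|.
\end{equation}

\smallskip
\emph{Step 1: One function for all windows.} For $0\le j\le J$ and real $s$,
define
\[
\Phi_j(s)=\max_{z\in\Zc}|q(z+sM^{-j}\cc_j)|.
\]
Let $j\ge1$ and $|s|\le M^{j-1}$. The point
$x=sM^{1-j}\cc_{j-1}-sM^{-j}\cc_j$ is a relaxed point of every instance of
window $j$. Applying Theorem~\ref{thm:sparse} to $x$ and
$f=q(\,\cdot+sM^{-j}\cc_j)$ gives
$\Phi_{j-1}(s)\le\Lambda^{O(\Delta)}\Phi_j(s)$. Applying it to $-x$ and
$f=q(\,\cdot+sM^{1-j}\cc_{j-1})$ gives the same bound with $\Phi_{j-1}$ and
$\Phi_j$ interchanged. Chaining these bounds, we obtain
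$\Phi_j(s)\approx\Phi_J(s)$ whenever $|s|\le M^j$.

Let $q_z(s)=q(z+sM^{-J}\cc_J)$ and $\Psi(\rho)=\max_{z\in\Zc}\|q_z\|_{(\rho)}$.
This maximum is positive because $q(0)>0$. Since $(2\Delta+1)U^2\le M$, we
conclude from \eqref{eq:grid} that, for $1\le j\le J$,
\begin{equation}\label{eq:Psi}
\max_{\tau=1,\dots,2\Delta+1}\Phi_j(\tau\rho M^{j-1})\approx\Psi(\rho M^{j-1})
\qquad(\rho=1,U,U^2).
\end{equation}

\smallskip
\emph{Step 2: Choosing a window.} The function $u\mapsto\log\Psi(2^u)$ is
convex, with slopes in $[0,\Delta]$. The $J$ intervals
$[M^{j-1},U^2M^{j-1}]$ are disjoint, so on one of them the slope increases by
at most $\Delta/J$. For that $j$,
\begin{equation}\label{eq:flat}
\Psi(M^{j-1})\,\Psi(U^2M^{j-1})\le U^{\Delta/J}\,\Psi(UM^{j-1})^2.
\end{equation}

\smallskip
\emph{Step 3: Univariatization.} Choose $z\in\Zc$ to attain the left-hand side
of \eqref{eq:Psi} for $\rho=U$. Let $I$ be the instance of window $j$ that
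Theorem~\ref{thm:sparse} gives for $z$. For an assignment $t$ to the digits of
$I$ and a real $\sigma$, put
\[
x(t,\sigma)=z+t+\frac{\sigma-V(t)}M\,\cc_j,\qquad\text{so that}\qquad
L(x(t,\sigma))=\sigma M^{j-1}.
\]
Define polynomials of degree at most $2\Delta$ by
\[
P(\sigma)=\Exp_t\bigl[(pq)(x(t,\sigma))\bigr],\qquad
Q(\sigma)=\Exp_t\bigl[q(x(t,\sigma))^2\bigr].
\]
Let $\sigma$ be an integer with $0<|\sigma|\le M$. If
$V(t)\equiv\sigma\pmod M$, then $x(t,\sigma)$ fits $\phi_z+\phi_I$ and is
therefore legal. The number $N$ of digits of $I$ satisfies
$D(N,2\Delta)\le K^{O(\Delta)}\le2^{m_\ell}$. So Lemmas \ref{lem:instance}
and~\ref{lem:fool} give
\begin{equation}\label{eq:PQ}
Q(\sigma)>0,\qquad\delta Q(\sigma)\le P(\sigma)\sgn\sigma\le2Q(\sigma).
\end{equation}
In addition,
\begin{equation}\label{eq:Qbounds}
q(z+\sigma M^{-1}\cc_j)^2\lesssim Q(\sigma)\lesssim\Phi_j(\sigma M^{j-1})^2.
\end{equation}
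The first bound is \eqref{eq:kernel} with $t_0=0$. The second is
Theorem~\ref{thm:sparse}, applied to the relaxed point $t-V(t)M^{-1}\cc_j$ and
the function $q(\,\cdot+\sigma M^{-1}\cc_j)$.

Combining \eqref{eq:grid}, \eqref{eq:Psi}, \eqref{eq:PQ}, and
\eqref{eq:Qbounds} with the choice of $z$, we find that for $f=P,Q$,
\[
\|f\|_{(\rho)}\lesssim\Psi(\rho M^{j-1})^2\quad(\rho=1,U^2),\qquad
\delta\,\Psi(UM^{j-1})^2\lesssim\|f\|_{(U)}.
\]
By \eqref{eq:flat},
\[
\|f\|_{(1)}\|f\|_{(U^2)}
\le\Lambda^{O(J\Delta)}\delta^{-2}U^{2\Delta/J}\|f\|_{(U)}^2.
\]
Here $\Lambda^{O(J\Delta)}=K^{O(K^3\Delta)}$, which is at most
$U^{\Delta/J}=K^{K^{\ell+1}\Delta}$. If $\delta\ge1/U$, then
Lemma~\ref{lem:univariate} applies with $\gamma=3\Delta/J+2$. Since $d\ge J$,
we have $4\gamma+1\le33d/J$, and so
\begin{equation}\label{eq:final}
\log\frac1\delta\ge\frac{K^{\ell+5}\log K}{33d}-11.
\end{equation}
If $\delta<1/U$, then \eqref{eq:final} holds directly. This proves the theorem
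for $d\ge K^2$.

\smallskip
\emph{Step 4: Small degree.} Let $d<K^2$, and put $k=\lceil K^2/d\rceil$, so
that $K^2\le kd\le K^{\ell-6}$. After division by $\delta$, the approximant
for $h$ takes values in $[-2/\delta,-1]\cup[1,2/\delta]$. Composing it with
the approximant of Fact~\ref{fact:newman} gives
$R(h,kd)\le1-(\delta/2)^{1/k}$. By the case already proved,
$\frac1k\log(2/\delta)=\Omega(K^{\ell+5}\log K/(kd))$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\ell\ge9$ with $11/(\ell+5)<\epsilon$. Choose a prime
$K=\Theta(n^{1/(\ell+5)})$ for which the halfspace of
Theorem~\ref{thm:rational} has at most $n/4$ variables. For large $n$, we have
$K^{\ell-6}\ge n^{1-\epsilon}$, so this halfspace satisfies the required bound
on $R$. The halfspace of Theorem~\ref{thm:poly} for $\lfloor n/4\rfloor$
variables and degree $\lfloor n^{1-\epsilon}\rfloor$ satisfies the required
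bound on $E$. Sherstov's halfspace~\cite{She21} in $\lfloor n/4\rfloor$
variables satisfies \eqref{eq:sherstov}.

Write these three halfspaces, on disjoint variables, as
$\sgn(\frac12+\theta_i+L_i)$, where the $\theta_i$ are integers and the $L_i$
are homogeneous integer linear forms. With three new variables $y_1,y_2,y_3$,
put
\[
h_n=\sgn\Bigl(\frac12+\sum_{i=1}^3(\theta_iy_i+L_i)\Bigr).
\]
Each of the three halfspaces is a restriction of $h_n$, so $h_n$ inherits all
their lower bounds.
\end{proof}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $d<\sqrt n$ or $n$ is bounded, the claims follow from Facts
\ref{fact:muroga} and~\ref{fact:newman}. Otherwise we use the notation of
Section~\ref{sec:smooth}, with $h=\sgn L$. By \eqref{eq:A}, we have
$r^{-n-1}\le A(s)\le1$. Lemma~\ref{lem:smooth} therefore gives
$E(h,d)\le1-r^{-n-1}/3$, which is the first claim.

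For the second claim, put $\omega(s)=B(s)/s=\Exp\max\{0,1-|S|/s\}$ for
integers $s\ge1$. This function is nondecreasing, with values in
$[r^{-n-1},1]$. The inequality $|\sin jy|\le j|\sin y|$ and \eqref{eq:B} give
$\omega(js)\le j\omega(s)$ for positive integers $j$. Hence
\begin{equation}\label{eq:doubling}
\omega(t)\le2(t/s)\,\omega(s)\qquad(t\ge s).
\end{equation}
Let $k=\lfloor d/8\rfloor$ and $\rho=r^{(n+1)/k}\ge2$. For $i\ge0$, let
$\omega_i=\rho^i\omega(1)$, and let $t_i$ be the least positive integer with
$\omega(t_i)\ge\omega_i$, if there is one. At most $k+1$ of the $t_i$ exist.
Summing over these, define
\[
G(s)=\sum_i\frac{\omega_is^2}{s^2+t_i^2}.
\]

Fix an integer $s\ge1$. The terms with $t_i\le s$ are those with
$\omega_i\le\omega(s)$. They sum to at most $2\omega(s)$, and the last of them
is at least $\omega(s)/(2\rho)$. If $t_i>s$, then $\omega_i>\omega(s)$, and
\eqref{eq:doubling} gives $s/t_i\le2\omega(s)/\omega_i$. These terms therefore
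sum to at most $\sum4\omega(s)^2/\omega_i\le8\omega(s)$. Altogether,
$\omega(s)/(2\rho)\le G(s)\le10\,\omega(s)$.

Since $G$ is even, Lemma~\ref{lem:smooth} now shows that on $\zoon$,
\[
\frac1{3\rho}\le h\cdot\frac{L\,G(L)}{p_B}\le20.
\]
This rational function has degree at most $2k+2+d/2\le d$. Thus
$R(h,d)\le1-1/(60\rho)$, and $60\rho=(2n/d)^{O(n/d)}$.
\end{proof}

\subsection{Threshold degree}

\begin{proof}[Proof of Theorem~\ref{thm:maj}]
The upper bound holds for every halfspace~\cite[Section~5.3]{She21}. For the
lower bound, let $D=\lfloor\alpha\sqrt n\log n\rfloor$ for a small constant
$\alpha>0$. Theorems \ref{thm:main} and~\ref{thm:conj}(ii) give
\[
R(h_n,4D)\ge1-2^{-\Omega(\sqrt n/\alpha)},\qquad
R(\MAJ_n,2D)\ge2^{-O(\alpha\sqrt n)},
\]
with absolute implied constants once $n$ is large. For small enough $\alpha$,
these two errors sum to at least $1$. By Theorem~\ref{thm:conj}(i), we
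conclude that $\degthr(h_n\wedge\MAJ_n)>D$.
\end{proof}

\end{document}
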